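\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\Lap}{\mathrm{Lap}}

\title{The signless Laplacian Zarankiewicz problem\\ and the $A_\alpha$ Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest eigenvalue of $A_\alpha=\alpha D+(1-\alpha)A$ over graphs of large order $n$ with a forbidden subgraph $F$. De Freitas, Nikiforov and Patuzzi conjectured that no $K_{s,t}$-free graph has larger signless Laplacian spectral radius than the join of $K_{s-1}$ with a $(t-1)$-regular graph. We prove this conjecture and its analogue for every $\alpha\in(0,1)$. More generally, if $\chi(F)=r+1$ and $\alpha>1-1/r$, we determine the maximum up to an additive $o(1)$. This covers all bipartite graphs other than subgraphs of stars. At $\alpha=1-1/r$ we characterize when the maximum is $\alpha n+O(1)$. We find the constant term when it is, and the order of the second term when it is not.
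\end{abstract}

\section{Introduction}

Let $\mathrm{ex}(n,F)$ be the largest number of edges in an $F$-free graph of order $n$. If $\chi(F)=r+1$, then by the Erd\H{o}s--Stone--Simonovits theorem \cite{ESim,ESt},
\begin{equation}\label{ESS}
\mathrm{ex}(n,F)=\left(1-\frac1r+o(1)\right)\frac{n^2}{2}.
\end{equation}
For bipartite $F$ this says little. The basic example is the Zarankiewicz problem, $F=K_{s,t}$, where the bound of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} is not known to have the right order even for $s=t=4$.

This paper concerns a spectral form of these questions. Nikiforov \cite{Nik17} introduced the matrices $A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$, where $D(G)$ is the diagonal matrix of degrees. Write $\lambda_\alpha(G)$ for the largest eigenvalue, so that $q(G)=2\lambda_{1/2}(G)$ is the signless Laplacian spectral radius. Let $\spex_\alpha(n,\F)$ be the maximum of $\lambda_\alpha$ over $\F$-free graphs of order $n$, and let $\SPEX_\alpha(n,\F)$ be the set of graphs attaining it. Nikiforov asked for $\spex_\alpha(n,F)$ for a given graph $F$, and solved the case $F=K_{r+1}$. The Tur\'an graph $T_r(n)$ is extremal when $\alpha<1-1/r$, and $K_{r-1}\vee\overline K_{n-r+1}$ is extremal when $\alpha>1-1/r$.

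Below the threshold $1-1/r$ there are general results resembling \eqref{ESS} and its exact versions; see \cite{Nik09} for $\alpha=0$ and \cite{CJZZ,ZLL,ZLS} for $\alpha=1/2$. At and above the threshold, most results treat one family at a time, for instance odd cycles \cite{Yuan} and even cycles \cite{KLSWZ,LY,NY}. The most general one that we know is due to Byrne, Desai and Tait \cite{BDT}. It assumes that $\mathrm{ex}(n,\F)=O(n)$, or that some bipartite member of $\F$ becomes a forest when a vertex is deleted. It also assumes that a complete split graph, with at most one extra edge, is extremal for $\alpha=0$. These hypotheses exclude $K_{s,t}$ for $s,t\ge3$, for which de Freitas, Nikiforov and Patuzzi \cite{FNP} made the following conjecture.

\begin{conjecture}\label{conj}
Let $2\le s\le t$ and let $n$ be large. Every $K_{s,t}$-free graph $G$ of order $n$ satisfies
\[
q(G)\le \frac n2+s+t-3+\frac12\sqrt{(n-2t)^2+4(s-1)(n-s+1)},
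\]
with equality exactly when $G$ is the join of $K_{s-1}$ and a $(t-1)$-regular graph.
\end{conjecture}

They proved the case $s=2$. We prove all cases, for every $\alpha\in(0,1)$. Let $K_{s,t}^+$ be $K_{s,t}$ with an edge added inside the class of size $s$.

\begin{theorem}\label{zar}
Let $2\le s\le t$, let $\alpha\in(0,1)$, and let $n$ be large. Every graph in $\SPEX_\alpha(n,K_{s,t})$ is $K_{s-1}\vee H$, where $H$ is $(t-1)$-regular, except that one vertex has degree $t-2$ if $(t-1)(n-s+1)$ is odd. The same holds for $K_{s,t}^+$ when $s\ge3$ and $\alpha\ge1/2$. In particular, Conjecture \ref{conj} is true.
\end{theorem}

Theorem \ref{zar} comes from results about arbitrary forbidden graphs. Let $\F$ be a finite family with minimum chromatic number $r+1$ and maximum order $h$. We assume throughout that $K_{1,h}$ is $\F$-free, since otherwise $\F$-free graphs have bounded degree. Put $\beta=1-\alpha$, and let $K_p(h)$ be the complete $p$-partite graph with classes of size $h$.

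A pair $(J,p)$, where $J$ is a graph with at least one vertex and $p\ge1$, is \emph{admissible} if $J\vee K_p(h)$ is $\F$-free. This forces $p\le r$. When $\beta p<1$, let $c(J,p)$ be the largest eigenvalue of
\[
M(J,p)=\frac{\beta}{1-\beta p}\one\one^T-I-A_\alpha(\overline J),
\]
where $\one$ is the all-ones vector. Let $c_\alpha(\F)$ be the supremum of $c(J,p)$ over admissible pairs with $\beta p<1$. A pair attaining it is \emph{optimal}.

\begin{theorem}\label{above}
Let $1-1/r<\alpha<1$. Then $c_\alpha(\F)$ is finite and
\[
\spex_\alpha(n,\F)=\alpha n+c_\alpha(\F)+o(1).
\]
Moreover, there is a constant $C$ such that, for large $n$, every graph in $\SPEX_\alpha(n,\F)$ is a join $J\vee H$, where $|J|\le C$ and $(J,p)$ is optimal for some $p$. If $p=1$, then $\Delta(H)<h$, and $e(H)\ge e(H')-C$ for every $H'$ of the same order such that $J\vee H'$ is $\F$-free.
\end{theorem}

If $\F$ contains a bipartite graph, the theorem applies to all $\alpha\in(0,1)$. In that case admissible pairs have $p=1$ and $|J|<h$, so $c_\alpha(\F)$ is found by a finite search. The following special case includes hypercubes, grids and regular bipartite graphs.

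\begin{corollary}\label{matching}
Let $F$ be a bipartite graph with a matching that covers a color class of size $s\ge2$, and let $\alpha\in(0,1)$. For large $n$, every graph in $\SPEX_\alpha(n,F)$ is the join of $K_{s-1}$ and a graph of bounded degree, and $\spex_\alpha(n,F)=\alpha n+(s-1)\beta/\alpha-1+o(1)$.
\end{corollary}

Our last theorem treats the threshold itself. For $r=2$ this is the signless Laplacian problem for $3$-chromatic graphs. Let $d_n$ be the largest average degree of a graph $J$ with at most $n$ vertices such that $(J,r-1)$ is admissible. An edge is \emph{critical} if deleting it lowers the chromatic number.

\begin{theorem}\label{critical}
Let $r\ge2$ and $\alpha=1-1/r$.
\begin{enumerate}
\item[(a)] If $K_1\vee K_r(h)$ contains a member of $\F$, then $c_\alpha(\F)$ is finite and $\spex_\alpha(n,\F)=\alpha n+c_\alpha(\F)+o(1)$. If, in addition, some $(r+1)$-chromatic member of $\F$ has a critical edge and $c_\alpha(\F)>0$, then the structural conclusions of Theorem \ref{above} hold.
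\item[(b)] Otherwise $\spex_\alpha(n,\F)=\alpha n+\Theta(\sqrt n+d_n)$.
\end{enumerate}
\end{theorem}

We follow the strategy by which Cioab\u a, Desai and Tait \cite{CDT} solved the spectral even cycle problem, and which builds on work of Tait and Tobin \cite{TT}. One isolates a bounded set $L$ of vertices with large Perron entries, shows that they have almost full degree, and then shows that the exceptional set of vertices not joined to all of $L$ is empty. In \cite{CDT} the weight outside $L$ is controlled by the sparseness of neighborhoods, which is not available here. We write the eigenvalue equation in the complement instead, and control that weight by a weighted form of \eqref{ESS}. Weighted Tur\'an theorems have also been applied to the adjacency matrix; see \cite{Li}. Our proof uses compactness and gives no explicit bound on $n$.

\section{Organization and Notation}

Section \ref{lemmas} contains the constructions and general tools. Section \ref{structure} analyzes the Perron vectors of extremal graphs, and Section \ref{proofs} deduces the theorems. The family $\F$ and the number $\alpha\in(0,1)$ are fixed, with $\alpha\ge1-1/r$; equivalently, $\beta r\le1$. Implicit constants depend only on $\F$ and $\alpha$. Every $\F$-free graph is $K_{r+1}(h)$-free and $K_h$-free.

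We write $|G|$ for the order of $G$, and $\Lap(G)=D(G)-A(G)$. The neighborhood and degree of $v$ in $\overline G$ are $\overline N(v)$ and $\overline d(v)$. For a vector $x$ on $V(G)$ and $U\subseteq V(G)$, let $x_U$ be the restriction to $U$, and call $x(U)=\sum_{v\in U}x_v$ the \emph{weight} of $U$. Norms are Euclidean.

Set $B(G)=I+A_\alpha(\overline G)$. If $|G|=n$, then $A_\alpha(G)+A_\alpha(\overline G)=A_\alpha(K_n)$ gives
\begin{equation}\label{complement}
A_\alpha(G)=\alpha nI+\beta\one\one^T-B(G).
\end{equation}
Also,
\begin{equation}\label{form}
x^TB(G)x=\|x\|^2+\sum_{uv\in E(\overline G)}\left(\alpha x_u^2+2\beta x_ux_v+\alpha x_v^2\right).
\end{equation}
For $x\ge0$, the term of $uv$ in \eqref{form} is at least $2x_ux_v\ge0$. Hence
\begin{equation}\label{formbound}
x^TB(G)x\ge x(V(G))^2-x^TA(G)x .
\end{equation}

\section{Lemmas from spectral and extremal graph theory}\label{lemmas}

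We begin with the numbers $c(J,p)$.

\begin{lemma}\label{cfacts}
\begin{enumerate}
\item[(a)] $c(J,1)\le|J|\beta/\alpha-1$, with equality exactly when $J$ is complete.
\item[(b)] $c(\overline K_b,1)=b(\beta/\alpha-1)$, and $c(J\vee K_1,1)>c(J,1)$.
\item[(c)] If $\alpha=1-1/r$, then $M(J,r-1)=\one\one^T-B(J)=A(J)-\alpha\Lap(\overline J)$. In particular $0\le c(J,r-1)\le\Delta(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The off-diagonal entries of $M(J,p)$ are positive, so $c(J,p)$ has a positive unit eigenvector $y$. By \eqref{form}, $y^TB(J)y\ge1$, with equality only if $J$ is complete. Since $y(V(J))^2\le|J|$, this gives the bound in (a), and for complete $J$ the vector $\one$ attains it. The vector $\one$ is also an eigenvector of $M(\overline K_b,1)$, which gives the formula in (b). The inequality in (b) follows from the Perron--Frobenius theorem, as $M(J,1)$ is a proper principal submatrix of $M(J\vee K_1,1)$. For (c), note that $\beta/(1-\beta(r-1))=1$ and $\one\one^T-I=A(J)+A(\overline J)$. The matrix $\Lap(\overline J)$ is positive semidefinite and annihilates $\one$.
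\end{proof}

The next lemma gives all our lower bounds.

\begin{lemma}\label{lower}
We have $\liminf_{n}(\spex_\alpha(n,\F)-\alpha n)\ge c_\alpha(\F)\ge\beta/\alpha-1$. If $\alpha=1-1/r$ and $(K_1,r)$ is admissible, then $\spex_\alpha(n,\F)-\alpha n=\Omega(\sqrt n+d_n)$.
\end{lemma}

\begin{proof}
Let $(J,p)$ be admissible. Then $G=J\vee T_p(n-|J|)$ is $\F$-free. Let $x$ equal a vector $y$ on $J$, and spread weight $w$ evenly over each of the $p$ classes. Put $Y=y(V(J))$. By \eqref{complement} and \eqref{form},
\begin{equation}\label{test}
(\lambda_\alpha(G)-\alpha n)\|x\|^2\ge\beta(Y+pw)^2-pw^2-y^TB(J)y .
\end{equation}
If $\beta p<1$, take for $y$ a unit eigenvector for $c(J,p)$, and take $w=\beta Y/(1-\beta p)$. The right side is then $c(J,p)$, and $\|x\|^2=1+o(1)$. This proves the first inequality. The second holds because $(K_1,1)$ is admissible.

Now let $\beta=1/r$. For $(J,p)=(K_1,r)$, $y=1$ and $w=\sqrt n$, the right side of \eqref{test} is at least $2\sqrt n-1$, and $\|x\|^2=O(1)$. Finally, take an admissible $(J,r-1)$ with $|J|\le n$ and average degree $d_n$. Passing to a suitable induced subgraph, we may assume that $|J|=m\le n/2$ and that the average degree is at least $d_n/3$. For $y=\one/m$ and $w=1$, the right side of \eqref{test} is $2e(J)/m^2$, and $\|x\|^2=O(1/m)$.
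\end{proof}

We need weighted versions of two classical theorems.

\begin{lemma}\label{wES}
For every $p\ge1$ and $\epsilon>0$ there is $\delta>0$ with the following property. If $G$ is $K_{p+1}(h)$-free, $x\ge0$, $x(V(G))\le1$ and $\max_vx_v\le\delta$, then $x^TB(G)x\ge x(V(G))^2/p-\epsilon$.
\end{lemma}

\begin{proof}
Put $X=x(V(G))$. We may assume that $X^2\ge\epsilon$. By \eqref{ESS}, there is $m$ with $\mathrm{ex}(m,K_{p+1}(h))\le(1-1/p+\epsilon/2)\binom m2$. Sample $m$ vertices independently with probabilities $x_v/X$. If $\delta$ is small, they are distinct with probability at least $1-\epsilon/2$. The expected proportion of adjacent pairs in the sample is $x^TA(G)x/X^2$, so this number is at most $1-1/p+\epsilon$. Now apply \eqref{formbound}.
\end{proof}

Let $K$ be a fixed graph with $\chi(K)=r+1\ge3$. The removal lemma \cite{EFR} states that a graph of order $m$ with $o(m^{|K|})$ copies of $K$ becomes $K$-free after deleting $o(m^2)$ edges. The stability theorem \cite{Sim} states that a $K$-free graph of order $m$ with at least $(1-1/r-o(1))m^2/2$ edges has a partition into $r$ classes with $o(m^2)$ edges inside the classes.

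\begin{lemma}\label{wstab}
Let $r\ge2$. Consider a sequence of $K_{r+1}(h)$-free graphs $G$ with vectors $x\ge0$ such that $x(V(G))=1-o(1)$, $\max_vx_v=o(1)$ and $x^TA(G)x\ge1-1/r-o(1)$. Then $V(G)$ has a partition $U_1,\dots,U_r$ with these properties.
\begin{enumerate}
\item[(a)] $x(U_i)=1/r+o(1)$ for each $i$.
\item[(b)] The sum of $x_ux_v$ over nonadjacent pairs in different classes is $o(1)$.
\item[(c)] For fixed $\eta>0$, the following holds far enough along the sequence. Given subsets of weight at least $\eta$ of $p$ different classes, $G$ contains a $K_p(h)$ with one class in each subset.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=|G|^2$, and replace each vertex $v$ by an independent set of $\lfloor mx_v\rfloor+1$ clones. The blow-up has $(1+o(1))m$ vertices and at least $(1-1/r-o(1))m^2/2$ edges. Every copy of $K_{r+1}(h)$ in it uses two clones of some vertex, so there are $o(m^{(r+1)h})$ copies. By the removal lemma and the stability theorem, the blow-up has an $r$-partition with $o(m^2)$ edges inside the classes.

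Independently assign each vertex of $G$ to the class of a random one of its clones. The expected sum of $x_ux_v$ over edges inside classes is $o(1)$. Fix a partition for which it is $o(1)$, and let $\sigma$ be the sum in (b). Then
\[
1-\frac1r-o(1)\le x^TA(G)x\le1-\sum_ix(U_i)^2-2\sigma+o(1),
\]
which gives (a) and (b). For (c), sample $h$ vertices from each subset, independently and with probabilities proportional to $x$. With probability $1-o(1)$ they are distinct and, by (b), any two from different subsets are adjacent.
\end{proof}

The following estimate is used only for Theorem \ref{critical}(b).

\begin{lemma}\label{cdn}
If $\alpha=1-1/r$, $(J,r-1)$ is admissible and $|J|\le n$, then $c(J,r-1)\le2d_n+O(\sqrt n)$.
\end{lemma}

\begin{proof}
By Lemma \ref{cfacts}(c), we may assume that $m=|J|$ exceeds a large constant. The graph $J$ is $K_{h,h}$-free. Suppose that it has $32h$ vertices of degree greater than $m/16$. Then at least $m/32$ vertices have $h$ or more neighbors among them, and the pigeonhole principle gives a $K_{h,h}$. So deleting fewer than $32h$ vertices leaves a graph $J'$ with $\Delta(J')\le m/16$ and $|J'|\ge m/2$. The deleted edges form a graph with at most $32hm$ edges, whose adjacency spectral radius is $O(\sqrt m)$.

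Let $y$ be a unit vector on $J$. Write its restriction to $J'$ as $y'=a\one+w$ with $w\perp\one$, so that $a^2|J'|\le1$. Then
\[
y'^TA(J')y'\le\sum_ud_{J'}(u)y_u^2\le4a^2e(J')+2\Delta(J')\|w\|^2\le2d_n+\frac m8\|w\|^2 .
\]
On the other hand, $\alpha\ge1/2$ and
\[
y^T\Lap(\overline J)y\ge w^T\Lap(\overline{J'})w\ge(|J'|-2\Delta(J'))\|w\|^2\ge\frac{3m}8\|w\|^2 .
\]
The result follows from Lemma \ref{cfacts}(c).
\end{proof}

Finally, we compare joins by means of a generating function, as Zhang \cite{Zhang} does for the adjacency matrix. For $\theta>\Delta(H)$, put
\[
R_H=(\theta I-A_\alpha(H))^{-1}=\sum_{j\ge0}\theta^{-j-1}A_\alpha(H)^j,\qquad g_H(\theta)=\one^TR_H\one .
\]

\begin{lemma}\label{compare}
Let $|H|=|H'|$, and suppose that $\theta=\lambda_\alpha(J\vee H)-\alpha|J|$ exceeds $\Delta(H)$ and $\Delta(H')$. If $g_{H'}(\theta)>g_H(\theta)$, then $\lambda_\alpha(J\vee H')>\lambda_\alpha(J\vee H)$.
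\end{lemma}

\begin{proof}
Let $\lambda=\lambda_\alpha(J\vee H)$, let $y$ be the restriction of the Perron vector to $J$, and put $Y=y(V(J))>0$. The restriction to $H$ is $\beta YR_H\one$, so the equations at $J$ give
\[
y^T\bigl((\lambda-\alpha|H|)I-A_\alpha(J)\bigr)y=\beta^2Y^2g_H(\theta).
\]
At the vector $(y,\beta YR_{H'}\one)$, the quadratic form of $A_\alpha(J\vee H')-\lambda I$ therefore equals $\beta^2Y^2(g_{H'}(\theta)-g_H(\theta))>0$.
\end{proof}

\section{Structural results for extremal graphs}\label{structure}

Fix any sequence of graphs $G\in\SPEX_\alpha(n,\F)$ with $n\to\infty$. Put $\mu=\lambda_\alpha(G)-\alpha n$, and let $x\ge0$ be an eigenvector for $\lambda_\alpha(G)$ with $x(V(G))=1$. By \eqref{complement}, $\mu x+B(G)x=\beta\one$. That is,
\begin{equation}\label{eigen}
\bigl(\mu+1+\alpha\overline d(v)\bigr)x_v+\beta x(\overline N(v))=\beta\qquad\text{for every }v .
\end{equation}
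Lemma \ref{lower} gives $\mu+1>0$ for large $n$. Hence
\begin{equation}\label{entry}
x_v\le\frac{\beta}{\mu+1+\alpha\overline d(v)} .
\end{equation}
So a vertex with a large entry has few non-neighbors. This forces a gap in the entries of $x$.

\begin{lemma}\label{gap}
Along a subsequence, there are sets $L\subseteq V(G)$ of a fixed size $b\ge0$ with these properties.
\begin{enumerate}
\item[(a)] $G[L]$ is a fixed labeled graph $J$, and $x_L$ converges to a vector $y$ with positive entries.
\item[(b)] $\max_{v\notin L}x_v=o(1)$.
\item[(c)] Each $i\in L$ has a fixed finite number $m_i$ of non-neighbors outside $L$.
\item[(d)] If $b\ge1$, then $\mu$ converges to a finite limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the vertices $1,2,\dots,n$ in order of nonincreasing entries. By a diagonal argument, we may assume that $x_i\to y_i$ for every $i$. If $y_i>0$, then \eqref{entry} gives $\overline d(i)\le D_i:=\lceil2\beta/(\alpha y_i)\rceil$ for large $n$.

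Suppose that every $y_i$ is positive. Put $t_1=1$ and $t_{j+1}=t_j+1+\sum_{i\le t_j}D_i$. For each fixed $j$ and large $n$, one of the vertices $t_j+1,\dots,t_{j+1}$ is adjacent to all of $1,\dots,t_j$. This produces a $K_h$, a contradiction.

Thus only finitely many $y_i$ are positive, say $y_1,\dots,y_b$. The set $L=\{1,\dots,b\}$ satisfies (b). If $b\ge1$, then $\mu$ is bounded by \eqref{entry}. A further subsequence satisfies (a), (c) and (d).
\end{proof}

We work along this subsequence from now on. Let $R$ be the set of common neighbors of $L$, with $R=V(G)$ if $b=0$. Let $E=V(G)\setminus(L\cup R)$ be the exceptional set. By Lemma \ref{gap}, $|E|=O(1)$ along the subsequence and $x(E)=o(1)$.

If $b=0$, put $p=r$. If $b\ge1$, then $(J,1)$ is admissible because $|R|\ge h$, and we let $p$ be the largest integer such that $(J,p)$ is admissible. In both cases $G[R]$ is $K_{p+1}(h)$-free. Let $Y$ be the sum of the entries of $y$.

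\begin{lemma}\label{mass}
We have $Y\ge1-\beta p$. In particular, $b=0$ is possible only if $\alpha=1-1/r$.
\end{lemma}

\begin{proof}
Multiply \eqref{eigen} by $x_v$, sum over $v\in R$, and discard nonnegative terms. Since $\|x_R\|^2=o(1)$, Lemma \ref{wES} gives
\[
\beta x(R)\ge x_R^TB(G[R])x_R-\|x_R\|^2\ge\frac{x(R)^2}{p}-o(1).
\]
As $x(R)\to1-Y$, it follows that $1-Y\le\beta p$.
\end{proof}

We can now eliminate the exceptional set.

\begin{lemma}\label{join}
If $b\ge1$ and $\beta p<1$, then $(J,p)$ is optimal, $\mu\to c_\alpha(\F)$, and $E=\emptyset$. Thus $G=J\vee G[R]$.
\end{lemma}

\begin{proof}
Let $\mu_0=\lim\mu$. For $i\in L$, taking the limit in \eqref{eigen} gives $(\mu_0+\alpha m_i)y_i+(B(J)y)_i=\beta$. Multiply by $y_i$ and sum. By Lemma \ref{mass},
\[
\mu_0\|y\|^2+\alpha\sum_{i\in L}m_iy_i^2=\beta Y-y^TB(J)y\le\frac{\beta Y^2}{1-\beta p}-y^TB(J)y\le c(J,p)\|y\|^2 .
\]
But $\mu_0\ge c_\alpha(\F)\ge c(J,p)$ by Lemma \ref{lower}. So these three numbers are equal, and every $m_i$ is zero.
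\end{proof}

It remains to treat the case in which no entry is large. For $\alpha=1-1/r$, define
\[
\gamma_n=\max\{c(J',r-1):(J',r-1)\text{ is admissible and }h\le|J'|\le n\}.
\]
The pair $(\overline K_h,r-1)$ is admissible, so $\gamma_n$ is well defined and nonnegative. Fix
\[
\eta=\frac1{8hr},\qquad k=\lceil2h/\eta^r\rceil .
\]
Put $\kappa=\sqrt{2kn}$ if $K_1\vee K_r(h)$ is $\F$-free, and $\kappa=0$ otherwise.

\begin{lemma}\label{spread}
If $b=0$, then $\mu\le\gamma_n+\kappa$ for large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{mass}, $\beta=1/r$. Suppose that $\mu>\gamma_n+\kappa$ along a further subsequence. For $U\subseteq V(G)$, let
\[
f(U)=\mu\|x_U\|^2+x_U^TB(G[U])x_U-\frac{x(U)^2}{r}.
\]
The eigenvalue equation gives $f(V(G))=0$. By Lemma \ref{wES}, there is a positive $\delta=o(1)$ such that $f(U)\ge-\delta$ for all $U$.

Start with $U=V(G)$. As long as some $v\in U$ has $x(\overline N(v)\cap U)>1/r+\sqrt\delta$, delete it. By \eqref{form}, the deletion lowers $f$ by at least
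\[
2x_v\,x(\overline N(v)\cap U)-\frac{2x_v}{r}\ge2\sqrt\delta\,x_v .
\]
So the total weight deleted is at most $\sqrt\delta/2$. The final set $U$ satisfies $f(U)\le0$, $x(U)=1-o(1)$, and
\begin{equation}\label{mindeg}
x(U\setminus N(v))\le\frac1r+o(1)\qquad\text{uniformly for }v\in U .
\end{equation}
Hence Lemma \ref{wstab} applies to $G[U]$. Let $U_1,\dots,U_r$ be the resulting partition, and put
\[
Z=\{v\in U:x(N(v)\cap U_i)>\eta\text{ for every }i\}.
\]

\begin{claim}\label{Zsmall}
We have $|Z|<k$. If $\kappa=0$, then $Z=\emptyset$.
\end{claim}

\begin{proof}
By Lemma \ref{wstab}(c), any vertex of $Z$ yields a $K_1\vee K_r(h)$ in $G$. This proves the second statement.

Suppose that $Z$ contains a set $Z_0$ of $k$ vertices. Choose $w_i\in U_i$ independently, with probabilities proportional to $x$. The expected number of vertices of $Z_0$ adjacent to all of $w_1,\dots,w_r$ is at least $k\eta^r\ge2h$. So this number is at least $h$ with probability at least $h/k$. Hence some $h$-subset of $Z_0$ is completely joined to $w_1,\dots,w_r$ with probability at least $h/(k\binom kh)$. Its common neighborhood has weight bounded away from zero in every $U_i$. Lemma \ref{wstab}(c) now gives a $K_{r+1}(h)$, a contradiction.
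\end{proof}

Partition $U\setminus Z$ into $V_1,\dots,V_r$ so that $x(N(v)\cap U_i)\le\eta$ for all $v\in V_i$.

\begin{claim}\label{parts}
For every $i$, we have $|V_i|\ge h$ and the pair $(G[V_i],r-1)$ is admissible.
\end{claim}

\begin{proof}
Every $v\in V_i$ satisfies $x(U_i\setminus N(v))\ge1/r-\eta-o(1)$. By Lemma \ref{wstab}(b), it follows that $x(V_i\setminus U_i)=o(1)$. This holds for all $i$, and $x(Z)=o(1)$, so $x(V_i)=1/r+o(1)$. Thus $|V_i|\to\infty$.

By \eqref{mindeg}, each $v\in V_i$ is adjacent to all of $U\setminus U_i$ except for a set of weight at most $2\eta$. So if $T\subseteq V_i$ and $|T|\le h$, the common neighborhood of $T$ has weight at least $1/r-2h\eta-o(1)\ge1/(2r)$ in every $U_j$ with $j\ne i$. By Lemma \ref{wstab}(c), $G$ contains $G[T]\vee K_{r-1}(h)$, which is therefore $\F$-free. Members of $\F$ have at most $h$ vertices, so $G[V_i]\vee K_{r-1}(h)$ is $\F$-free as well.
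\end{proof}

By \eqref{form}, Claim \ref{parts} and Lemma \ref{cfacts}(c),
\[
x_U^TB(G[U])x_U\ge\sum_{i=1}^rx_{V_i}^TB(G[V_i])x_{V_i}\ge\sum_{i=1}^rx(V_i)^2-\gamma_n\|x_U\|^2\ge\frac{x(U\setminus Z)^2}{r}-\gamma_n\|x_U\|^2 .
\]
Since $x(U)^2-x(U\setminus Z)^2\le2x(Z)$, we obtain
\[
f(U)\ge(\mu-\gamma_n)\|x_U\|^2-2x(Z)>\kappa\|x_U\|^2-2x(Z).
\]
If $\kappa=0$, the last expression is zero by Claim \ref{Zsmall}. Otherwise we use $\|x_{U\setminus Z}\|^2\ge1/(2n)$ and $|Z|<k$ to get
\[
\kappa\|x_U\|^2\ge\sqrt{2kn}\left(\|x_Z\|^2+\frac1{2n}\right)\ge2\sqrt k\,\|x_Z\|\ge2x(Z).
\]
In both cases $f(U)>0$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{zar}, \ref{above} and \ref{critical}}\label{proofs}

The results of Section \ref{structure} apply to a subsequence of every sequence of extremal graphs with $n\to\infty$. This is how we obtain statements about all large $n$.

\medskip
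\noindent\textbf{Proof of Theorem \ref{above}.}
Here $\beta r<1$, so $b\ge1$ by Lemma \ref{mass}, and Lemma \ref{join} applies. Thus $c_\alpha(\F)$ is finite, and every sequence of extremal graphs has a subsequence on which $\mu\to c_\alpha(\F)$. This proves the asymptotic formula.

Suppose that no constant $C$ gives the join structure. Then for every $j$ there is an extremal graph of order at least $j$ which is not a join $J\vee H$ with $|J|\le j$ and $J$ part of an optimal pair. Lemma \ref{join}, applied to this sequence, gives a contradiction.

Now let $J\vee H$ be extremal with $(J,1)$ optimal. Let $J\vee H'$ be $\F$-free with $|H'|=|H|=m$; we allow $H'=H$. If $\Delta(H')\ge h$, then $(J\vee K_1,1)$ is admissible, which contradicts optimality by Lemma \ref{cfacts}(b). So $\Delta(H)<h$ and $\Delta(H')<h$. For $\theta=\lambda_\alpha(J\vee H)-\alpha|J|=\alpha n+O(1)$, the row sums of $A_\alpha(H)$ are the degrees of $H$, and so
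\[
g_H(\theta)=\frac m\theta+\frac{2e(H)}{\theta^2}+O\!\left(\frac m{\theta^3}\right).
\]
The same expansion holds for $H'$. Lemma \ref{compare} gives $g_H(\theta)\ge g_{H'}(\theta)$, and hence $e(H)\ge e(H')-O(1)$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{critical}.}
In case (a), every admissible pair has $p\le r-1$. If $b\ge1$, Lemma \ref{join} shows that $\mu$ has the finite limit $c_\alpha(\F)$. Suppose that $b=0$. An admissible pair $(J',r-1)$ has $\Delta(J')<h$, since otherwise $J'\vee K_{r-1}(h)$ contains $K_1\vee K_r(h)$. Lemmas \ref{cfacts}(c) and \ref{spread} give $\mu\le\gamma_n\le\min\{h,c_\alpha(\F)\}$. By Lemma \ref{lower}, $c_\alpha(\F)$ is again finite and $\mu\to c_\alpha(\F)$.

Suppose also that an $(r+1)$-chromatic member of $\F$ has a critical edge. That member is contained in $K_r(h)$ with one edge added inside a class. So if $(J',r-1)$ is admissible and $|J'|\ge h$, then $J'$ has no edges. Hence $\gamma_n=0$ by Lemma \ref{cfacts}(c). If $c_\alpha(\F)>0$, this rules out $b=0$, and the structure follows as in the proof of Theorem \ref{above}.

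In case (b), the lower bound is Lemma \ref{lower}. It gives $\mu\to\infty$, so $b=0$ by Lemma \ref{gap}(d). Lemmas \ref{spread} and \ref{cdn} then give $\mu\le2d_n+O(\sqrt n)$, with a constant that does not depend on the subsequence.
\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{matching}.}
Since $F\subseteq K_{s,h}$, every admissible pair has $p=1$ and $|J|\le s-1$. The graph $K_{s-1}\vee\overline K_h$ has no matching of size $s$, so $(K_{s-1},1)$ is admissible. By Lemma \ref{cfacts}(a) it is the only optimal pair. Now apply Theorem \ref{above}.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{zar}.}
For $K_{s,t}$, Corollary \ref{matching} shows that every extremal graph is $K_{s-1}\vee H$.

Consider $K_{s,t}^+$ with $s\ge3$ and $\alpha\ge1/2$. This graph is $3$-chromatic and has a critical edge, so every admissible pair has $p=1$. If $(J,1)$ is admissible and $J$ has an edge, then $|J|\le s-1$. If $J$ has no edges, then $c(J,1)\le\beta/\alpha-1$ by Lemma \ref{cfacts}(b). So $(K_{s-1},1)$ is the only optimal pair, and its value at $\alpha=1/2$ is $s-2>0$. By Theorems \ref{above} and \ref{critical}(a), every extremal graph is again $K_{s-1}\vee H$.

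Put $m=n-s+1$ and $d=t-1$. In both cases $\Delta(H)\le d$, since a vertex of degree $t$ in $H$ creates a $K_{s,t}^+$. For a graph of order $m$ and maximum degree at most $d$, call $dm-2e(H)$ its \emph{deficiency}.

We first construct a competitor. Among graphs of order $m$ with maximum degree at most $d$ and no $C_3$ or $C_4$, let $H'$ have the most edges. Any two vertices of degree less than $d$ are within distance $3$, since otherwise we could join them. So all but boundedly many vertices have degree $d$. If the deficiency were at least $2$, we could choose vertices $u,v$, possibly equal, with room for two more incident edges in total. We could then choose an edge $u'v'$ at distance at least $4$ from both, and replace it by $uu'$ and $vv'$. This creates no $C_3$ or $C_4$ and gains an edge. So the deficiency $D'$ of $H'$ is $0$ or $1$.

The graph $K_{s-1}\vee H'$ is $K_{s,t}$-free. Indeed, a copy of $K_{s,t}$ would have at least $t+1$ vertices in $H'$, including one from each class. Then $H'$ would contain $K_{1,t}$ or $C_4$.

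Let $D$ be the deficiency of $H$, and put $\theta=\lambda_\alpha(K_{s-1}\vee H)-\alpha(s-1)$. Let $z=d\one-A_\alpha(H)\one$, a nonnegative vector with sum $D$. From $(\theta I-A_\alpha(H))\one=(\theta-d)\one+z$ we get
\[
(\theta-d)\,g_H(\theta)=m-z^TR_H\one .
\]
Every entry of $R_H\one$ lies between $1/\theta$ and $1/(\theta-d)$, and the same statements hold for $H'$. Therefore
\[
(\theta-d)\bigl(g_{H'}(\theta)-g_H(\theta)\bigr)\ge\frac D\theta-\frac{D'}{\theta-d}.
\]
Now $D\equiv D'\pmod2$. If $D\ge D'+2$, the right side is positive for large $n$, and Lemma \ref{compare} contradicts extremality. So $D=D'$, which gives the stated degrees.

Finally, let $\rho$ be the larger eigenvalue of
\[
\begin{pmatrix}\alpha(n-1)+\beta(s-2)&\beta(n-s+1)\\ \beta(s-1)&\alpha(s-1)+t-1\end{pmatrix}.
\]
Extend its positive eigenvector to a vector $w$ that is constant on $K_{s-1}$ and on $H$. For any $H$ of order $m$ with $\Delta(H)\le d$, we have $A_\alpha(K_{s-1}\vee H)w\le\rho w$, with equality exactly when $H$ is $d$-regular. By the Perron--Frobenius theorem, $\lambda_\alpha(K_{s-1}\vee H)\le\rho$, with the same case of equality. For $\alpha=1/2$, the number $2\rho$ is the bound in Conjecture \ref{conj}. A $K_{s,t}$-free graph attaining that bound is extremal, so the case of equality follows too.
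\qed

\end{document}
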